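\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ve}{\epsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BS}{{\mathbb{S}^2}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\p}{\partial}
\renewcommand{\O}{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
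\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Energy quantization in Onsager's theory]{Energy quantization in the Oseen-Frank limit of Onsager's molecular theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Wang showed that critical points of Onsager's nonlocal free energy which obey an energy bound converge weakly, as the interaction distance vanishes, to a uniaxial distribution directed by a weakly harmonic map. In three dimensions we prove that the energy lost inside the sample is carried by a rectifiable set of lines. The line tension is an integer multiple of $4\pi k_F$, where $k_F$ is the Frank constant, and every multiple occurs. In star-shaped domains with smooth anchoring we show that all critical points obey the energy bound, so that this hypothesis can be removed. In two dimensions the quantization holds for nonincreasing kernels, but fails for some smooth positive radial kernels.
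\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal is a fluid of rod-like molecules whose axes are ordered while their positions are not. The {\it vector theory} records only the preferred direction $n(x)\in\BS$. Its simplest energy density is the one-constant Oseen-Frank density $\frac{k_F}2|\nabla n|^2$, whose critical points are the harmonic maps into $\BS$.

The {\it molecular theory} uses a probability density $f(x,\cdot)$ on the sphere of orientations. With the Maier-Saupe interaction of strength $\alpha$, a homogeneous state has the energy
\[
A[f]=\int_\BS f\log f\ud m+\frac\alpha2\Big(\frac23-|Q[f]|^2\Big),\qquad
Q[f]=\int_\BS\Big(m\otimes m-\frac13\II\Big)f\ud m .
\]
Let $\alpha_c\approx6.81$ be the transition value above which the isotropic density no longer minimizes $A$. We always assume $\alpha>\alpha_c$. The minimizers of $A$ are then the densities
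\[
h_n=\frac{e^{\eta(m\cdot n)^2}}{\int_\BS e^{\eta(m\cdot n)^2}\ud m},\qquad Q[h_n]=s\Big(n\otimes n-\frac13\II\Big),\qquad n\in\BS,
\]
where $s=\eta/\alpha$ and $\eta$ is the largest root of $\alpha\int_0^1z^2(1-z^2)e^{\eta z^2}\ud z=\int_0^1e^{\eta z^2}\ud z$; see \cite{FS,LZZ,WZZ}.

Let $\O\subset\RR^d$, $d=2,3$, be a bounded simply connected domain of class $C^0$. The nonlocal free energy is\footnote{Our $\ve$ is the interaction distance, written $\sqrt\ve$ in \cite{LW}. The factor $\frac12$ is as in \cite{WZZ}. The numerical thresholds for $\alpha$, here and in \cite{LW}, refer to this normalization.}
\begin{gather*}
A_\ve[f]=\int_\O\int_\BS\Big(f\log f+\frac12f\,\CU_\ve[f]\Big)\ud m\ud x,\\
\CU_\ve[f](x,m)=\alpha\int_\O\int_\BS|m\wedge m'|^2g_\ve(x-x')f(x',m')\ud m'\ud x',
\end{gather*}
where $g_\ve=\ve^{-d}g(\cdot/\ve)$. We assume only that, for some $c>0$,
\begin{equation}\label{kernel}
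g\ge0\text{ is radial},\qquad\int g=1,\qquad\int\big(|z|^{-1}+e^{c|z|}\big)g(z)\ud z<\infty,
\end{equation}
and we set $\mu=\int|z|^2g$ and $k_F=\alpha\mu s^2/d$.

Fix $n_b\in H^1(\RR^d;\RR^3)$ with compact support and $|n_b|=1$ in $\O$. Let $\O_\delta=\{x\in\O:\dist(x,\p\O)>\delta\}$ and $\O^\delta=\O\setminus\O_\delta$. The admissible class $\mathscr A$ consists of the densities with $Q[f]=Q[h_{n_b}]$ in $\O^\delta$. We write $\bar f$ for $f$ extended by $h_{n_b}$ outside $\O$. The rescaled energy is $\CE_\ve[f]=\int_{\RR^d}e_\ve[f]$, where
\[
e_\ve[f](x)=\frac{\mathbf 1_\O(x)}{\ve^2}\big(A[f](x)-\min A\big)+\frac\alpha{4\ve^2}\int_{\RR^d}g_\ve(x-y)\big|Q[\bar f](x)-Q[\bar f](y)\big|^2\ud y .
\]

Liu and Wang \cite[Theorem 1]{LW} proved that critical points with bounded $\CE_\ve$ converge weakly in $L^1$, along a subsequence, to $h_n$ with $n$ weakly harmonic. They assume that $\alpha>7.5$, that $\delta=\ve^{1-2\sigma}$ with $0<\sigma<\frac12$, and that $g$ is smooth, decays exponentially and satisfies
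\begin{equation}\label{LWg}
0\le\hat g\le1,\qquad c_0|\xi|^2\hat g^2\le1-\hat g .
\end{equation}
Taylor \cite{T} proved $\Gamma$-convergence for a large class of matrix kernels. Canevari and Taylor \cite{CT} proved uniform convergence of minimizers and almost minimizers away from the singular set. These works do not describe the energy that a sequence of critical points may lose in the limit.

For local energies this question has a long history. Lin \cite{Lin} proved that the defect measure of stationary harmonic maps is rectifiable. Its density was identified by Lin and Rivi\`ere \cite{LR} for spheres and by Naber and Valtorta \cite{NV} in general. The corresponding results for Ginzburg-Landau approximations are due to Lin and Wang \cite{LinW} and to Li \cite{Li}. Our first theorem answers the question for Onsager's energy.

\begin{Theorem}\label{thm1}
Let $d=3$ and $\delta=\delta(\ve)\to0$. Let $f^\ve\in\mathscr A$ be critical points of $A_\ve$ with
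\begin{equation}\label{bound}
\CE_\ve[f^\ve]\le C .
\end{equation}
Then there are a subsequence, a weakly harmonic map $n\in H^1(\O;\BS)$ with $n=\pm n_b$ on $\p\O$, a relatively closed, countably $1$-rectifiable set $\Sigma\subset\O$ of finite length, and a Borel function $\theta:\Sigma\to\{1,2,\dots\}$ with the following properties.
\begin{itemize}
\item[(i)] The bulk energy $\ve^{-2}(A[f^\ve]-\min A)$ tends to $0$ in $L^1_{loc}(\O)$, and, as measures in $\O$,
\begin{equation}\label{quant}
e_\ve[f^\ve]\ud x\rightharpoonup\frac{k_F}2|\nabla n|^2\ud x+4\pi k_F\,\theta\,\CH^1\llcorner\Sigma .
\end{equation}
\item[(ii)] $f^\ve\to h_n$ in $L^p(\O\times\BS)$ for all $p<\infty$, and locally uniformly in $(\O\setminus\Sigma)\times\BS$. Moreover $Q[f^\ve]\to Q[h_n]$ in $H^1_{loc}(\O\setminus\Sigma)$, and $n$ is smooth in $\O\setminus\Sigma$.
\item[(iii)] Line tension balances the Ericksen stress: if $\tau$ is the unit tangent of $\Sigma$, then for all $X\in C_c^\infty(\O;\RR^3)$
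\[
\int_\O\big(|\nabla n|^2\delta_{ij}-2\p_in\cdot\p_jn\big)\p_jX_i\ud x+8\pi\int_\Sigma\theta\,\tau_i\tau_j\,\p_jX_i\ud\CH^1=0 .
\]
\end{itemize}
\end{Theorem}

\begin{Remark}
The boundary condition means that $Q[h_n]$, extended by $Q[h_{n_b}]$, lies in $H^1(\RR^3)$. Formula \eqref{quant} is an interior statement. We make no claim about energy that concentrates on $\p\O$.
\end{Remark}

The second theorem removes the hypothesis \eqref{bound}. It needs a boundary layer with
\begin{equation}\label{layer}
\delta\to0,\qquad\delta/(\ve|\log\ve|)\to\infty,
\end{equation}
which includes the choice made in \cite{LW}.

\begin{Theorem}\label{thm2}
Let $\O\subset\RR^3$ be star-shaped with respect to a ball, let $n_b$ be a $C^2$ unit vector field near $\p\O$, and assume \eqref{layer}. Then there is $C$ such that, for small $\ve$, every critical point satisfies \eqref{bound}. Hence Theorem \ref{thm1} applies to all sequences of critical points.
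\end{Theorem}

In the plane the answer depends on the kernel.

\begin{Theorem}\label{thm3}
Let $d=2$.
\begin{itemize}
\item[(i)] Suppose that $g$ is bounded and radially nonincreasing, and $\delta\to0$. For critical points satisfying \eqref{bound}, along a subsequence, $f^\ve\to h_n$ in $L^1$ and
\[
e_\ve[f^\ve]\ud x\rightharpoonup\frac{k_F}2|\nabla n|^2\ud x+4\pi k_F\sum_i\theta_i\delta_{x_i}\quad\text{in }\O .
\]
Here $n$ is harmonic, the sum is finite and the $\theta_i$ are positive integers.
\item[(ii)] Let $\O$ be the unit disc $\DD$, let $n_b=e_3$ near $\overline\DD$, and assume \eqref{layer}. There are a smooth positive radial kernel with Gaussian decay satisfying \eqref{LWg}, and critical points satisfying \eqref{bound}, such that every limit of $e_\ve[f^\ve]\ud x$ has an atom at $0$ whose mass is not in $4\pi k_F\mathbb Z$.
\end{itemize}
\end{Theorem}

Finally, all multiplicities occur in Theorem \ref{thm1}, and Theorem \ref{thm2} fails for general simply connected domains.

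\begin{Theorem}\label{thm4}
Let $d=3$.
\begin{itemize}
\item[(i)] Let $\O=\DD\times(0,1)$ and let $k\ge1$ be an integer. For a suitable fixed $n_b$, and $\delta(\ve)\to0$ slowly enough, there are critical points satisfying \eqref{bound} for which \eqref{quant} holds with $\Sigma=\{0\}\times(0,1)$ and $\theta\equiv k$.
\item[(ii)] Let $\O=\{1<|x|<2\}$, let $n_b=e_1$ near $\overline\O$, and assume \eqref{layer}. There are critical points $f^\ve$ of which no subsequence converges weakly to a distribution $h_n$ with $|n|=1$.
\end{itemize}
\end{Theorem}

The main difficulty is that energy could remain at the molecular scale, where the equation is not close to a differential equation. This is what happens in Theorem \ref{thm3}(ii). In three dimensions we exclude it by the Cusa-Huygens inequality $2+\cos a\ge3\sin a/a$. Written as an integral of squares, it gives the nonlocal stress tensor the positivity needed for a Morawetz-type estimate. We then blow up as in \cite{Lin} and use Hardy space estimates as in \cite{LR}. Instead of analyzing necks, we show that suitable cross sections produce Palais-Smale sequences of the $H$-system, to which a theorem of Brezis and Coron \cite{BC} applies.

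Section \ref{sec2} collects the tools. Section \ref{sec3} contains the uniform estimates, and Section \ref{sec4} the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec5}, and Theorems \ref{thm3} and \ref{thm4} in Section \ref{sec6}.

\section{Preliminary}\label{sec2}

\subsection{Notation}
Until Section \ref{sec6} we take $d=3$. Let $\mathcal S$ be the space of traceless symmetric $3\times3$ matrices, with inner product $p:q$, and let $\CN=\{Q[h_n]:n\in\BS\}$. In terms of the rows $p^l,q^l$ we define
\[
p\times q=s^{-2}\sum_lp^l\wedge q^l\in\RR^3 .
\]
This product is antisymmetric and vanishes when $p$ and $q$ commute. The tangent vectors to $\CN$ at $p=Q[h_n]$ are $q_a=s(n\otimes a+a\otimes n)$ with $a\perp n$, and
\begin{equation}\label{alg}
p\times q_a=n\wedge a,\qquad q_a\times q_b=a\wedge b=(n\wedge a)\wedge(n\wedge b),\qquad|q_a|^2=2s^2|a|^2 .
\end{equation}
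We write $\hat w(\xi)=\int we^{-ix\cdot\xi}\ud x$ and $[w]_z=w(\cdot+\ve z)-w$. For a finite measure $K$, we denote by $K_\ve$ its image under $z\mapsto\ve z$. A quantity is \emph{negligible} if it is $O(e^{-c/\ve})$ for some $c>0$.

\subsection{The interaction kernel}
Put $M=1-\hat g$ and $Lw=\ve^{-2}(w-g_\ve*w)$. Since $g$ is even, $\|L\zeta\|_p\le C\|\nabla^2\zeta\|_p$, and
\begin{equation}\label{leib}
L(\zeta w)=\zeta Lw+wL\zeta-\ve^{-2}\int g(z)[\zeta]_z[w]_z\ud z .
\end{equation}
Let $\sigma_\rho$ be the uniform probability measure on $\p B_\rho$, so that $\hat\sigma_\rho=\sin(\rho|\xi|)/(\rho|\xi|)$. We have $g=\int\sigma_\rho\ud\lambda(\rho)$ for a probability measure $\lambda$. Hence
\begin{equation}\label{symb}
|\xi||\hat g|\le\int\frac{g}{|z|},\qquad M\simeq\min(|\xi|^2,1),\qquad|\xi|^2\hat g^2\le CM,\qquad|\xi\cdot\nabla M|\le2 .
\end{equation}
Let $H(z)=\frac1{4\pi}\int(|z|^{-1}-\rho^{-1})_+\ud\lambda(\rho)$. Both $H$ and $|\nabla H|$ have exponential moments, and
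\[
\hat H=M/|\xi|^2,\qquad\int H=\mu/6,\qquad Lw=-\Delta(H_\ve*w).
\]

\begin{Lemma}\label{squares}
For $\rho>0$ and $0<t<1$ let
\[
Y=\frac{t\rho}{\sqrt2}\,\sigma_{t\rho/2},\qquad Z=\sqrt2\int_{t\rho/2}^{\rho/2}r\sigma_r\ud r,\qquad Z^i=\p_iZ,
\]
and let $\EE$ denote integration with respect to $\mathrm dt\ud\lambda(\rho)$. Then $Y$ and $Z^i$ are measures supported in $B_\rho$, of total variation at most $C\rho$, and
\[
\hat H=\EE\hat Y^2,\qquad2M-\xi\cdot\nabla M=|\xi|^4\,\EE\hat Z^2\ge0,\qquad\widehat{z_j\p_iH}=\EE\big(\xi_i\xi_j\hat Z^2-\delta_{ij}\hat Y^2\big).
\]
\end{Lemma}

\begin{proof}
The measure $Z$ has density $\sqrt2/(4\pi|z|)$ on a shell, which gives the first claim. With $a=\rho|\xi|$ we have $|\xi|\hat Y=\sqrt2\sin\frac{ta}2$ and $|\xi|^2\hat Z=\sqrt2(\cos\frac{ta}2-\cos\frac a2)$. The first two formulas follow by integrating against $\lambda$ the identities
\[
1-\frac{\sin a}a=2\int_0^1\sin^2\frac{ta}2\ud t,\qquad2+\cos a-\frac{3\sin a}a=2\int_0^1\Big(\cos\frac{ta}2-\cos\frac a2\Big)^2\ud t .
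\]
Finally $\widehat{z_j\p_iH}=-\delta_{ij}\hat H-\xi_i\p_j\hat H$ and $\p_j\hat H=\xi_j(\xi\cdot\nabla M-2M)/|\xi|^4$.
\end{proof}

\begin{Lemma}\label{linear}
For $U\in H^1\cap C_c(\RR^3)$ and $\rho\ge\ve$,
\[
|U(x)-U(y)|\le C(|x-y|+\ve)\big(\rho^{-3/2}\|\nabla U\|_2+\rho\|LU\|_\infty\big).
\]
\end{Lemma}

\begin{proof}
The function $\hat H+M=1+\widehat{H-g}$ has no zeros. By Wiener's lemma its reciprocal is the transform of a finite measure $K$. Thus $U=K_\ve*(H_\ve*U+\ve^2LU)$. The gradient estimate for Poisson's equation on balls of radius $\rho$ bounds $\|\nabla H_\ve*U\|_\infty$ by $C\rho^{-3/2}\|\nabla U\|_2+C\rho\|LU\|_\infty$.
\end{proof}

\subsection{The Maier-Saupe energy}
For $v\in\mathcal S$ let $f_v$ be the probability density proportional to $e^{\alpha v:m\otimes m}$, and let $F(v)=Q[f_v]$. Then $F$ is smooth and $O(3)$-equivariant, $|F|\le1$, and $F(v)$ commutes with $v$. Put
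\[
\psi(q)=\inf\Big\{\int_\BS f\log f:Q[f]=q\Big\},\qquad W(q)=\psi(q)+\frac\alpha2\Big(\frac23-|q|^2\Big)-\min A .
\]
We use the following facts from \cite{BM}, \cite{WZZ} and \cite[Proposition 4.2]{LWZ}; see also \cite[Section 2]{CT}. The function $\psi$ is lower semicontinuous. It is smooth and uniformly convex on its domain, which is bounded and open, and $\nabla\psi(F(v))=\alpha v$. The function $W\ge0$ vanishes exactly on $\CN$, and its Hessian is positive definite in the normal directions. Consequently, if $u=F(v)$ with $|v|\le1$, then
\begin{equation}\label{W}
\nabla W(u)=\alpha(v-u),\qquad W(u)\simeq\dist(u,\CN)^2,\qquad|u-v|\le C\dist(u,\CN).
\end{equation}
For $p\in\CN$ we have $F(p)=p$ and $DF(p)=\alpha(\nabla^2W(p)+\alpha)^{-1}$. If $P_p^\perp$ is the projection onto the normal space, it follows that
\begin{equation}\label{DF}
\|DF(p)P_p^\perp\|\le c_*<1,\qquad|P_p^\perp q|\le C|q-DF(p)q| .
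\end{equation}

As in \cite{LW}, $f\in\mathscr A$ is \emph{critical} if its energy is finite and the one-sided derivative of $A_\ve$ at $f$ along every segment in $\mathscr A$ is nonnegative. Equivalently, $f$ minimizes the strictly convex functional $\tilde f\mapsto\iint(\tilde f\log\tilde f+\tilde f\,\CU_\ve[f])$ on $\mathscr A$. With $u=\mathbf 1_\O Q[f]$ and $v=g_\ve*u$, this says that
\begin{equation}\label{EL}
f=h_{n_b}\ \text{ in }\O^\delta,\qquad f=f_v\ \text{ and }\ u=F(v)\ \text{ in }\O_\delta .
\end{equation}
In particular $A[f]-\min A=W(u)$ in $\O$.

\subsection{Jacobians and the $H$-system}
We recall three theorems. Here $\mathscr H^1$ is the Hardy space, on which the Riesz transforms are bounded.
\begin{itemize}
\item[(J1)] \cite{CLMS} For $a,b\in H^1(\RR^3)$, $\|\p_ia\p_jb-\p_ja\p_ib\|_{\mathscr H^1}\le C\|\nabla a\|_2\|\nabla b\|_2$.
\item[(J2)] \cite{We,BC} For $a,b\in H^1(\DD)$, the equation $\Delta z=\p_1a\p_2b-\p_2a\p_1b$ has a solution $z\in H^1_0(\DD)$, and $\|z\|_\infty\le C\|\nabla a\|_2\|\nabla b\|_2$.
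\item[(J3)] \cite{BC} If $\Psi_k$ is bounded in $H^1_0(\DD;\RR^3)$ and $\Delta\Psi_k-2\p_1\Psi_k\wedge\p_2\Psi_k\to0$ in $H^{-1}(\DD)$, then every limit point of $\int|\nabla\Psi_k|^2$ is an integer multiple of $8\pi$.
\end{itemize}

\section{$\ve$-independent a priori estimates}\label{sec3}

The arguments of this section and the next are local. Let $O\subset\RR^3$ be bounded and open. Consider a sequence $u=u_\ve:\RR^3\to\mathcal S$ with $|u|\le1$, and put
\[
v=g_\ve*u,\qquad e_\ve=\frac{W(u)}{\ve^2}+\frac\alpha{4\ve^2}\int g(z)|[u]_z|^2\ud z .
\]
We assume that, for each compact $K\subset O$ and all small $\ve$,
\begin{equation}\label{local}
u=F(v)\ \text{ on }K,\qquad\int_Ke_\ve\le C_K .
\end{equation}
Under the hypotheses of Theorem \ref{thm1} this holds with $O=\O$ and $u=\mathbf 1_\O Q[f^\ve]$, and $e_\ve-e_\ve[f^\ve]$ is negligible on compact sets. Below, $\omega\Subset O$ is an arbitrary open set, $\chi\in C_c^\infty(O)$ equals $1$ near $\overline\omega$, and $U=\chi u$.

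\begin{Lemma}\label{H1}
The maps $u$ and $v$ are bounded in $H^1_{loc}(O)$, and $\varrho=v-g_\ve*U$ is negligible in $L^\infty\cap H^1(\omega)$.
\end{Lemma}

\begin{proof}
By \eqref{local}, $\ve^{-2}\iint g(z)|[U]_z|^2\le C$. So $g_\ve*U$ is bounded in $H^1$, by \eqref{symb} and Plancherel's theorem. To estimate $\varrho=g_\ve*((1-\chi)u)$, split $g$ into the radial pieces $g\mathbf 1_{\{l\le|z|<l+1\}}$. Only $l\ge c/\ve$ contributes in $\omega$. The first bound in \eqref{symb} holds for each piece. Hence the $l$-th term is at most $C\ve^{-1}e^{-cl}(1+\ve l)^{3/2}$ in $L^\infty\cap H^1(\omega)$. We sum over $l$ and use $u=F(v)$.
\end{proof}

For $G\in L^2(\RR^3;\mathcal S^3)$ define the nonlocal stress
\begin{align*}
T_{ij}[G]={}&\big(\ve^{-2}W(u)+\alpha G:H_\ve*G\big)\delta_{ij}-\alpha G_i:H_\ve*G_j\\
&+\frac\alpha2\int_0^1\!\!\int z_j\p_iH(z)\,G(x+(1-t)\ve z):G(x-t\ve z)\ud z\ud t .
\end{align*}

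\begin{Lemma}\label{stress}
In $\omega$ we have $\p_jT_{ij}[\nabla U]=\alpha\ve^{-2}\varrho:\p_iu$, which is negligible in $L^1(\omega)$.
\end{Lemma}

\begin{proof}
Let $X\in C_c^\infty(\omega;\RR^3)$ and $G=\nabla U$. We integrate by parts twice and use that $\nabla H$ is odd:
\begin{align*}
\int LU:(X\cdot\nabla U)={}&\int\p_jX_i\,G_i:H_\ve*G_j-\int\dv X\;G:H_\ve*G\\
&-\frac12\iint(X(x)-X(y))\cdot\nabla H_\ve(x-y)\,G(x):G(y).
\end{align*}
This is clear for smooth $U$ and extends to $H^1$ by density. Writing $X(x)-X(y)$ as an integral along the segment, we get
\[
\int T_{ij}\p_jX_i=\ve^{-2}\int W(u)\dv X-\alpha\int LU:(X\cdot\nabla U).
\]
By \eqref{W}, $\ve^{-2}\nabla W(u)=-\alpha LU+\alpha\ve^{-2}\varrho$ in $\omega$. So the right side equals $-\alpha\ve^{-2}\int\varrho:(X\cdot\nabla u)$.
\end{proof}

Put $\fe=|\nabla u|^2+\ve^{-2}W(u)$.

\begin{Proposition}\label{morrey}
Fix $R>0$. If $B_{2R}(x_0)\subset\omega$ and $\ve\le r\le R$, then
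\[
\frac1r\int_{B_r(x_0)}\fe+\int_{B_R(x_0)}\frac{\ve^{-2}W(u)}{\ve+|x-x_0|}\le\frac CR\int_{B_{2R}(x_0)}\fe+o(1).
\]
Here $C$ depends only on $\alpha$ and $g$, and $o(1)$ is uniform in $x_0$ and $r$.
\end{Proposition}

\begin{proof}
Take $x_0=0$ and set
\[
G=\mathbf 1_{B_{2R}}\nabla u,\qquad\jx=(r^2+|x|^2)^{1/2},\qquad E=\frac1R\int_{B_{2R}}\fe,\qquad E'=\ve\int\frac{|G|^2}{\jx^2}.
\]
Since $r\ge\ve$, a translation by $\ve z$ changes $\jx$ by a factor of at most $1+|z|$. On $B_R$, the difference $T[G]-T[\nabla U]$ is negligible in $L^1$, and $\nabla v-g_\ve*G$ is negligible in $L^2$.

\medskip\noindent$\bullet$ \textit{A tensor with nonnegative trace on planes.} Define
\[
T^+_{ij}=\frac{W(u)}{\ve^2}\delta_{ij}+\frac\alpha2\EE\Big(|Y_\ve*G|^2\delta_{ij}-2(Y_\ve*G_i):(Y_\ve*G_j)+(Z^i_\ve*G):(Z^j_\ve*G)\Big).
\]
The last term is a positive semidefinite matrix. Hence, for every unit vector $e$,
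\begin{equation}\label{pos}
\tr T^+\ge\frac{3W(u)}{\ve^2}+\frac\alpha2\EE|Y_\ve*G|^2,\qquad\tr T^+-e\cdot T^+e\ge\frac{2W(u)}{\ve^2}.
\end{equation}
Each entry of $T[G]-T^+$ is a finite sum of terms $\int G_k(x+\ve a):G_l(x+\ve b)\ud\pi(a,b)$, where $\pi$ is a signed measure with an exponential moment. By Lemma \ref{squares} we can group the terms so that the image of each $\pi$ under $(a,b)\mapsto b-a$ is zero. Testing such a term with a function $\varphi$ therefore gives
\[
\iint\big(\varphi(y-\ve a)-\varphi(y)\big)\,G_k(y):G_l(y+\ve(b-a))\ud y\ud\pi(a,b).
\]
If $|\nabla\varphi|\le C\jx^{-2}$, this is $O(E')$ by the Cauchy-Schwarz inequality.

\medskip\noindent$\bullet$ \textit{The test field.} Use $X=\zeta x/\jx$ in Lemma \ref{stress}, where $\zeta\in C_c^\infty(B_R)$ is a standard cutoff equal to $1$ on $B_{R/2}$. We have $|\nabla^2X|\le C\jx^{-2}$, so $\int T^+:\nabla X\le CE'+o(1)$. Outside $B_{R/2}$ we have $|\nabla X|\le C/R$, while inside
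\[
\nabla X=\jx^{-3}\big(r^2\II+(|x|^2\II-x\otimes x)\big).
\]
Let $w=r^2\jx^{-3}$. Since $w\le\jx^{-1}\le2/R$ outside $B_{R/2}$, \eqref{pos} gives
\begin{equation}\label{mor1}
\int_{B_R}\frac{W(u)}{\ve^2\jx}+\EE\int_{\RR^3}w|Y_\ve*G|^2\le C(E+E')+o(1).
\end{equation}

\medskip\noindent$\bullet$ \textit{Absorption of the error.} Since $|\nabla\sqrt w|\le C\sqrt w/r$, every measure $K$ satisfies
\[
\|\sqrt w\,K_\ve*G-K_\ve*(\sqrt wG)\|_2\le C\frac\ve r\|\sqrt wG\|_2\int(1+|z|)^3\ud|K| .
\]
Also $(\ve/r)^2\int w|G|^2\le E'$, and $\hat g^2\le C\hat H=C\,\EE\hat Y^2$. Plancherel's theorem, applied to $\sqrt wG$, then gives
\[
\int w|g_\ve*G|^2\le C\,\EE\int w|Y_\ve*G|^2+CE'.
\]
We have $|\nabla u|\le C|\nabla v|$, and $w\ge c/r$ on $B_r$. So $\Phi(r)=r^{-1}\int_{B_r}\fe$ satisfies $\Phi(r)\le C(E+E')+o(1)$. A dyadic decomposition gives $E'\le C\frac\ve r(E+\sup_{[r,R]}\Phi)$. Take the supremum over $r\in[N\ve,R]$, with $N$ a large constant, and absorb the last term. This yields $\Phi\le CE+o(1)$ on $[N\ve,R]$, and hence on $[\ve,R]$. Finally we use \eqref{mor1} with $r=\ve$.
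\end{proof}

The next proof adapts Schoen's point-picking argument \cite{Sc}.

\begin{Proposition}\label{small}
There is $\kappa_0=\kappa_0(\alpha,g)>0$ with the following property. If $B_{3R}(x_0)\Subset O$ and $\limsup_{\ve\to0}R^{-1}\int_{B_{3R}(x_0)}\fe<\kappa_0$, then for small $\ve$ and $x,y\in B_{R/2}(x_0)$,
\[
|u(x)-u(y)|\le C(|x-y|+\ve)/R,\qquad\dist(u(x),\CN)\le C\ve^2/R^2 .
\]
\end{Proposition}

\begin{proof}
By scaling, assume $R=1$ and $x_0=0$. Proposition \ref{morrey} gives
\begin{equation}\label{sm1}
\int_{B_r(x)}\fe\le C\kappa_0r\qquad\text{for }x\in B_1,\ \ve\le r\le1 .
\end{equation}
Since $|[v]_z|\le\|g(\cdot+z)-g\|_1$, the maps $u=F(v)$ are equicontinuous at scale $\ve$. Put $a=\dist(u,\CN)$. By \eqref{sm1}, \eqref{W} and Poincar\'e's inequality, for each fixed $N$,
\begin{equation}\label{sm2}
\sup_{B_1}\Big(a+\sup_{|z|\le N}|[u]_z|\Big)\ \text{ is arbitrarily small if $\kappa_0$ is small.}
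\end{equation}

\noindent$\bullet$ \textit{The distance to $\CN$.} For $p\in\CN$ and $q\in\mathcal S$ we have $|P_p^\perp(q-p)|\le\dist(q,\CN)+C|q-p|^2$. Let $x\in B_1$, let $p\in\CN$ be nearest to $v(x)$, and put $b=|v(x)-p|\le Ca(x)$. Since $v(x)-p$ is normal, \eqref{DF} gives $a(x)\le|u(x)-p|\le(c_*+Cb)b$. Moreover
\[
b=|P_p^\perp(g_\ve*u(x)-p)|\le g_\ve*a(x)+Cb^2+C\int g(z)|[u]_z(x)|^2\ud z .
\]
Fix $c_1\in(c_*,1)$. For small $\kappa_0$ it follows that
\begin{equation}\label{sm3}
a\le c_1\,g_\ve*a+C\int g(z)|[u]_z|^2\ud z\qquad\text{in }B_1 .
\end{equation}
Choose $N_0\ge1$ with $c_1\int(1+|z|/N_0)^2g<1$, and set
\[
w(x)=(1-|x|)_++N_0\ve,\qquad\Lambda=\sup_{x,y\in\RR^3}\min(w(x),w(y))\frac{|u(x)-u(y)|}{|x-y|+\ve}<\infty .
\]
Then $w\le(1+|z|/N_0)\,w(\cdot+\ve z)$ and $w|[u]_z|\le\Lambda\ve(1+|z|)^2$. Outside $B_1$ we have $w^2a\le C\ve^2$. Multiply \eqref{sm3} by $w^2$, take the supremum and use \eqref{W}. We obtain
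\begin{equation}\label{sm4}
w^2\big(\ve^{-2}a+|Lu|\big)\le C(1+\Lambda^2)\qquad\text{in }B_1 .
\end{equation}

\noindent$\bullet$ \textit{The bound on $\Lambda$.} It remains to show that $\Lambda\le8N_0+10$. Suppose not. Choose $x,y$ such that, with $\ell=w(x)/\Lambda$,
\begin{equation}\label{sm5}
|u(x)-u(y)|\ge(|x-y|+\ve)/(2\ell).
\end{equation}
Since $|u|\le1$, we have $|x-y|+\ve\le4\ell$. Hence $B=B_{5\ell}(x)$ lies in $B_1$, and $w\ge\Lambda\ell/2$ on $B$. Thus $|Lu|\le C\ell^{-2}$ and $|[u]_z|\le C\ve(1+|z|)^2/\ell$ on $B$.

Let $\zeta\in C_c^\infty(B)$ be a standard cutoff equal to $1$ on $B_{4\ell}(x)$. Let $V=\zeta(u-u_B)$, where $u_B$ is the mean of $u$ on $B$. Then $\|LV\|_\infty\le C\ell^{-2}$ by \eqref{leib}, and $\|\nabla V\|_2^2\le C\kappa_0\ell$ by \eqref{sm1}. Lemma \ref{linear} with $\rho=t\ell$, together with \eqref{sm5}, gives
\[
\tfrac12\le C\big(t^{-3/2}\kappa_0^{1/2}+t\big)\qquad\text{whenever }t\ell\ge\ve .
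\]
Fix $t$ with $Ct\le\frac14$. For small $\kappa_0$ we must have $t\ell<\ve$. But then $|x-y|\le4\ve/t$ and $|u(x)-u(y)|\ge t/2$, which contradicts \eqref{sm2}.
\end{proof}

\section{Asymptotic behavior of critical points}\label{sec4}

We keep the assumption \eqref{local}. Along a subsequence, $u\rightharpoonup u_0$ in $H^1_{loc}(O)$ with $u_0\in\CN$ a.e., and $\fe\ud x\rightharpoonup\gamma$. The set
\[
\Sigma=\big\{x\in O:\gamma(\overline{B_r(x)})\ge\kappa_0r/3\ \text{ for all }r<\dist(x,\p O)\big\}
\]
is relatively closed. It has locally finite $\CH^1$-measure, by Vitali's covering lemma. Proposition \ref{small} applies near each point of $O\setminus\Sigma$. There $u,v\to u_0$ locally uniformly, $u_0$ is locally Lipschitz, and $Lu$ is locally bounded uniformly in $\ve$.

We first show that no energy remains at the molecular scale. Put
\[
j_a=u\times\p_au,\qquad S_{ab}[u]=|\nabla u|^2\delta_{ab}-2\p_au:\p_bu .
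\]

\begin{Proposition}\label{nomicro}
We have $u\to u_0$ in $H^1_{loc}(O\setminus\Sigma)$ and $\dv j\to0$ in $H^{-1}(\omega)$. The following quantities tend to $0$ in $L^1(\omega)$:
\begin{gather}
\ve^{-2}W(u),\qquad e_\ve-\frac{\alpha\mu}{12}|\nabla u|^2,\qquad T[\nabla U]-\frac{\alpha\mu}{12}S[u],\label{err1}\\
|\nabla u|^2-2s^2|j|^2,\qquad\p_aj_b-\p_bj_a-2j_a\wedge j_b .\label{err2}
\end{gather}
\end{Proposition}

\begin{proof}
\noindent$\bullet$ \textit{The bulk energy.} Let $\beta$ be any limit of $\ve^{-2}W(u)\ud x$. It is supported in $\Sigma$, by Proposition \ref{small}. By Proposition \ref{morrey}, its restriction to a compact set has bounded Newtonian potential. A compact subset of $\RR^3$ with finite $\CH^1$-measure has zero Newtonian capacity \cite[Theorem 8.7]{Ma}. Hence $\beta=0$. By \eqref{W}, $\ve Lu\to0$ in $L^2_{loc}(O)$. By \eqref{leib} and Lemma \ref{H1}, it follows that $\ve\|LU\|_2\to0$.

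\medskip\noindent$\bullet$ \textit{Translations of size $\ve$.} Fix $z$. By \eqref{symb}, $|e^{i\xi\cdot z}-1||\xi||\hat g|\le C_zM$. Therefore $\|[\nabla g_\ve*U]_z\|_2\le C_z\ve\|LU\|_2$, and so $[\nabla v]_z\to0$ in $L^2_{loc}(O)$. We claim that
\begin{equation}\label{prod}
|w_\ve|\le C\ \text{ and }\ w_\ve=O(\ve)\text{ in }L^2_{loc}\qquad\Longrightarrow\qquad|w_\ve||\nabla v|\to0\text{ in }L^2_{loc}.
\end{equation}
Indeed, let $\phi$ be a mollifier and fix $N$. Then $\nabla v-\nabla\phi_{N\ve}*v\to0$ in $L^2_{loc}$, while $|\nabla\phi_{N\ve}*v|\le C/(N\ve)$. So the upper limit of the norm in \eqref{prod} is at most $C/N$, and $N$ is arbitrary.

We apply \eqref{prod} to $[v]_z$ and to $\dist(v,\CN)$. Since $\nabla u=DF(v)\nabla v$ and $|[u]_z|\le C|[v]_z|$, the first choice gives
\begin{equation}\label{trans}
[\nabla U]_z\to0,\qquad|[U]_z||\nabla U|\to0\qquad\text{in }L^2(\RR^3).
\end{equation}
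Recall that $\int z_iz_jg=\frac\mu3\delta_{ij}$, $\int H=\frac\mu6$ and $\int z_j\p_iH=-\frac\mu6\delta_{ij}$. Dominated convergence in $z$ now proves \eqref{err1}. It also shows that $\nabla v-\nabla u$ and $H_\ve*\nabla U-\frac\mu6\nabla u$ tend to $0$ in $L^2(\omega)$. In $\omega\setminus\Sigma$ the function $\Delta(H_\ve*U)=-LU$ is locally bounded. Thus $H_\ve*U$, and with it $u$, is compact in $H^1_{loc}(\omega\setminus\Sigma)$.

\medskip\noindent$\bullet$ \textit{Proof of \eqref{err2}.} Let $p(x)\in\CN$ be a measurable nearest point to $v(x)$. By \eqref{prod}, both $|u-p||\nabla u|$ and
\[
\nabla u-DF(p)\nabla u=(DF(v)-DF(p))\nabla v+DF(p)(\nabla v-\nabla u)
\]
tend to $0$ in $L^2(\omega)$. So does $P_p^\perp\nabla u$, by \eqref{DF}. Note that $\p_aj_b-\p_bj_a=2\p_au\times\p_bu$. We may therefore replace $u$ by $p$, and $\nabla u$ by its tangential part, and conclude by \eqref{alg}.

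\medskip\noindent$\bullet$ \textit{The conservation law.} Since $u$ and $v$ commute, $u\times v=0$ in $\omega$; this is the identity used in \cite{LW}. Testing it with $\varphi\in C_c^\infty(\omega)$ and antisymmetrizing gives $\iint g(z)[\varphi]_z\,u\times u(\cdot+\ve z)=0$. Hence
\[
J(x)=\frac1\ve\int_0^1\!\!\int g(z)\,z\otimes\big(u(x-t\ve z)\times u(x+(1-t)\ve z)\big)\ud z\ud t
\]
is divergence free in $\omega$. Replacing $u$ by $U$ changes $J$ negligibly there. Moreover
\[
\frac1\ve U(x-t\ve z)\times U(x+(1-t)\ve z)=\int_0^1U(x-t\ve z)\times(z\cdot\nabla U)(x+(t'-t)\ve z)\ud t' .
\]
By \eqref{trans} and dominated convergence, $J-\frac\mu3j\to0$ in $L^2(\omega)$.
\end{proof}

The next proposition no longer refers to the nonlocal equation. We write $x=(x',x_3)$, and a prime denotes the first two spatial components or derivatives.

\begin{Proposition}\label{integer}
Let $u_k\in H^1(B_4;\mathcal S)$ satisfy $|u_k|\le1$, $\p_3u_k\to0$ in $L^2$, and $|\nabla u_k|^2\ud x\rightharpoonup\Theta\,\CH^1\llcorner\RR e_3$, where $\Theta$ is a constant. With $j=u_k\times\nabla u_k$, assume that $\dv j\to0$ in $H^{-1}$ and that the quantities \eqref{err2} tend to $0$ in $L^1$. Assume also that there are tensors $T^k$ with $T^k-S[u_k]\to0$ and $\dv T^k\to0$ in $L^1$. Then $\Theta\in16\pi s^2\mathbb Z$.
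\end{Proposition}

\begin{proof}
\noindent$\bullet$ \textit{The energy of cross sections.} Fix $\varphi\in C_c^\infty(\DD)$ equal to $1$ on $\frac12\DD$. For $|t|<1$ let
\[
E_k(t)=\int_\DD|\nabla u_k|^2(x',t)\ud x',\qquad y_k(t)=\int_\DD\varphi\,T^k_{33}(x',t)\ud x' .
\]
The energy vanishes away from the axis and $\p_3u_k\to0$, so $y_k-E_k\to0$ in $L^1(-1,1)$. Also
\[
y_k'=\int_\DD\varphi\,(\dv T^k)_3+\sum_{a\le2}\int_\DD\p_a\varphi\,T^k_{3a}\to0\qquad\text{in }L^1(-1,1).
\]
Since $\int E_k\to2\Theta$, we conclude that $E_k\to\Theta$ in $L^1(-1,1)$.

\medskip\noindent$\bullet$ \textit{Hodge decomposition.} Let $c_k$ be the mean of $u_k$ on $B_3$. Let $\zeta\in C_c^\infty(B_3)$ equal $1$ on $B_2$, and put $V=c_k+\zeta(u_k-c_k)$. The energy concentrates on a null set, so $\nabla u_k\to0$ in $L^1(B_3)$ and $u_k-c_k\to0$ in $L^2(B_3)$. Hence $\p_3V\to0$ and $V\times\nabla V\rightharpoonup0$ in $L^2(\RR^3)$. Decompose
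\[
V\times\nabla V=a+\nabla b\quad\text{in }L^2(\RR^3),\qquad\dv a=0 .
\]
Then $\nabla b\rightharpoonup0$, and $\Delta b\to0$ in $H^{-1}(B_2)$. By Rellich's theorem and Caccioppoli's inequality, $\nabla b\to0$ in $L^2(B_{3/2})$.

Put $R_{li}=2\p_lV\times\p_iV$, so that $\nabla a_i=\nabla\p_l\Delta^{-1}R_{li}$. By (J1), $\|\nabla a\|_1\le C$. We claim that
\begin{equation}\label{a3}
\|\nabla a_3\|_1\to0 .
\end{equation}
Let $\vartheta=\|\p_3V\|_2+1/k$ and $\tilde V(x)=V(x',x_3/\vartheta)$. Then $\|\nabla\tilde V\|_2^2\le C\vartheta$. So $\tilde R=2\p_l\tilde V\times\p_3\tilde V$ satisfies $\|\tilde R\|_{\mathscr H^1}\le C\vartheta$. We have $R_{l3}=\mathcal T\tilde R$, where $\mathcal Tw(x)=\vartheta w(x',\vartheta x_3)$.

Let $w$ be an atom: it has mean zero, is supported in a ball of radius $r$, and satisfies $|w|\le r^{-3}$. Then $\mathcal Tw$ has mean zero and is supported in a ball of radius $r/\vartheta$, and
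\[
\|\mathcal Tw\|_{4/3}\le C\vartheta^{1/4}r^{-3/4}=C\vartheta^{-1/2}(r/\vartheta)^{-3/4}.
\]
Thus $\mathcal Tw$ is $C\vartheta^{-1/2}$ times an $L^{4/3}$-atom. The atomic decomposition gives $\|R_{l3}\|_{\mathscr H^1}\le C\vartheta^{1/2}$, which proves \eqref{a3}.

\medskip\noindent$\bullet$ \textit{A good cross section.} Note that $\dv'a'=-\p_3a_3$. By Fubini's theorem we can choose $t_k\in(-1,1)$ so that the following hold on $\{x_3=t_k\}$. First, $u_k\in H^1(\DD)$ and $E_k(t_k)\to\Theta$. Second,
\[
a\in L^2(\RR^2),\qquad\|\nabla'a\|_{L^1(\RR^2)}\le C,\qquad\|\dv'a'\|_{L^1(\RR^2)}\to0 .
\]
Third, $\nabla b\to0$ and $\p_3u_k\to0$ in $L^2(\DD)$, $\nabla u_k\to0$ in $L^2(\DD\setminus\frac12\DD)$, and the quantities \eqref{err2} tend to $0$ in $L^1(\DD)$. From now on we work on this plane. In particular $2s^2\int_\DD|j'|^2\to\Theta$.

For $w\in C_c^\infty(\RR^2;\RR^2)$, the function $z=\Delta^{-1}\dv w$ satisfies
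\[
2\pi|z(x)|\le\int\frac{|w(y)|}{|x-y|}\ud y\le\|\nabla w\|_1 .
\]
Hence $\|\nabla z\|_2^2=-\int z\dv w\le\|\nabla w\|_1\|\dv w\|_1$. By truncation and mollification this extends to $w\in L^2$ with $\nabla w\in L^1$. Applying it to $a'$, we obtain
\begin{equation}\label{PS}
\dv'j'\to0\qquad\text{in }H^{-1}(\DD).
\end{equation}

\noindent$\bullet$ \textit{Reduction to the $H$-system.} Decompose $j'=(-\p_2\Psi_k,\p_1\Psi_k)+\nabla'\pi_k$ orthogonally in $L^2(\DD)$, with $\Psi_k\in H_0^1(\DD;\RR^3)$ and $\pi_k$ of mean zero. By \eqref{PS} and the smallness of $j'$ outside $\frac12\DD$,
\[
\|\nabla'\pi_k\|_2^2=\int j'\cdot\nabla'(\varphi\pi_k)+\int j'\cdot\nabla'((1-\varphi)\pi_k)=o(1)\|\nabla'\pi_k\|_2 .
\]
So $\nabla'\pi_k\to0$ in $L^2$. Since $\Delta\Psi_k=\p_1j_2-\p_2j_1=2\p_1u_k\times\p_2u_k$, \eqref{err2} shows that
\[
\mathcal R_k=\Delta\Psi_k-2\p_1\Psi_k\wedge\p_2\Psi_k\to0\qquad\text{in }L^1(\DD).
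\]
The components of $\mathcal R_k$ are sums of Jacobians of functions bounded in $H^1(\DD)$. By (J2), the solutions $z_k\in H_0^1$ of $\Delta z_k=\mathcal R_k$ are bounded in $L^\infty$. Therefore $\|\nabla z_k\|_2^2=-\int z_k\cdot\mathcal R_k\to0$, that is, $\mathcal R_k\to0$ in $H^{-1}$. By (J3), $\Theta/(2s^2)=\lim\int|\nabla\Psi_k|^2$ is a multiple of $8\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The first two steps use only \eqref{local}.

\medskip\noindent$\bullet$ \textit{Rectifiability.} By Proposition \ref{nomicro}, $|\nabla u|^2\ud x\rightharpoonup\gamma=|\nabla u_0|^2\ud x+\nu$, where $\nu\ge0$ is supported in $\Sigma$. Along a subsequence
\begin{equation}\label{limS}
S[u]\ud x\rightharpoonup S[u_0]\ud x+(\II-2\Gamma)\nu,
\end{equation}
where $\Gamma(x)$ is a positive semidefinite matrix of trace $1$. By Lemma \ref{stress} and \eqref{err1}, this limit is divergence free. Testing it with radial fields shows, as for stationary harmonic maps, that $r^{-1}\gamma(B_r(x))$ is nondecreasing in $r$. Thus $\Theta(x)=\lim_{r\to0}\gamma(B_r(x))/(2r)$ exists and is locally bounded, and $\Theta\ge\kappa_0/6$ on $\Sigma$.

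For $\CH^1$-a.e.\ $x$ we have $r^{-1}\int_{B_r(x)}|\nabla u_0|^2\to0$. Hence $\nu$ and $\CH^1\llcorner\Sigma$ have the same null sets, and $\nu$ has a positive and finite $1$-density $\nu$-a.e. Such a measure is rectifiable, by Preiss's theorem \cite{P}. So $\Sigma$ is countably $1$-rectifiable and $\nu=\Theta\,\CH^1\llcorner\Sigma$.

\medskip\noindent$\bullet$ \textit{Quantization.} For $\CH^1$-a.e.\ $x_0\in\Sigma$, the rescalings of \eqref{limS} at $x_0$ converge to $(\II-2\Gamma(x_0))\Theta(x_0)\,\CH^1\llcorner\RR\tau$, where $\tau$ is the unit tangent. This measure is divergence free, so the symmetric matrix $\II-2\Gamma(x_0)$ annihilates $\tau^\perp$. Its trace is $1$, whence
\begin{equation}\label{tau}
\II-2\Gamma(x_0)=\tau\otimes\tau,\qquad\tau\cdot\Gamma(x_0)\tau=0 .
\end{equation}
Rotate the $x$-variable so that $\tau=e_3$. Take $r_k\to0$, and then $\ve_k$ sufficiently small depending on $r_k$. By \eqref{tau}, Lemma \ref{stress} and Proposition \ref{nomicro}, the maps $u_k=u_{\ve_k}(x_0+r_k\,\cdot)$ satisfy the hypotheses of Proposition \ref{integer}. Hence $\Theta=16\pi s^2\theta$ with $\theta$ a positive integer. Since $\frac{\alpha\mu}{12}\cdot16\pi s^2=4\pi k_F$, \eqref{err1} gives
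\begin{equation}\label{quantloc}
e_\ve\ud x\rightharpoonup\frac{\alpha\mu}{12}|\nabla u_0|^2\ud x+4\pi k_F\,\theta\,\CH^1\llcorner\Sigma\qquad\text{in }O.
\end{equation}

\noindent$\bullet$ \textit{Conclusion.} Let $O=\O$. The maps $Q[\bar f^\ve]$ converge in $L^2(\RR^3)$ to $u_0$ extended by $Q[h_{n_b}]$. By \eqref{bound}, \eqref{symb} and Fatou's lemma on the Fourier side, this limit lies in $H^1(\RR^3)$. On a simply connected $C^0$ domain, every $u_0\in H^1(\O;\CN)$ equals $Q[h_n]$ for some $n\in H^1(\O;\BS)$ \cite[Theorem 2]{BZ}. Since $j\rightharpoonup n\wedge\nabla n$, this field is divergence free, that is, $n$ is weakly harmonic. Off $\Sigma$ it is locally Lipschitz, hence smooth.

We have $\p_iu_0:\p_ju_0=2s^2\p_in\cdot\p_jn$. So (i) follows from \eqref{err1} and \eqref{quantloc}, and then $\CH^1(\Sigma)<\infty$ by \eqref{bound}. Statement (iii) follows from \eqref{limS} and \eqref{tau}. Finally, the $f^\ve$ are uniformly bounded, $f^\ve=f_v$ in $\O_\delta$, and $f_{u_0}=h_n$. Thus (ii) follows from the convergence of $u$ and $v$ proved above.
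\end{proof}

\section{The energy bound in star-shaped domains}\label{sec5}

Critical points may jump across $\p\O_\delta$. We therefore use a one-sided dilation, as Ros-Oton and Serra do in \cite{RS}. The resulting boundary term is controlled by rotational invariance.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let the ball be centered at $0$, and put $D=\O_\delta$. For small $\delta$ we have $tD\subset D$ for $0<t\le1$, because $\overline{B_\delta(tx)}=t\overline{B_\delta(x)}+(1-t)\overline{B_\delta(0)}$. Choose $q_b\in C_c^2(\RR^3;\mathcal S)$ equal to $Q[h_{n_b}]$ near $\p\O$. In this proof we let $u=Q[f^\ve]$ in $D$, $u=q_b$ in $D^c$, and $v=g_\ve*u$. By \eqref{EL},
\[
u=F(v-\varrho)\ \text{ in }D,\qquad\text{where }\varrho=\big(g\mathbf 1_{\{|z|>\delta/\ve\}}\big)_\ve*(\mathbf 1_{\O^c}q_b).
\]
As in Lemma \ref{H1}, $\|\varrho\|_{H^1(\RR^3)}\le C\ve^{-1}e^{-c\delta/\ve}$. This is $O(\ve^2)$ by \eqref{layer}. Set
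\[
E(u)=\ve^{-2}\int_DW(u)+\frac\alpha2\int_{\RR^3}u:Lu .
\]
Since $Q[\bar f^\ve]-u$ is a fixed element of $H^1(\RR^3)$, we have $\CE_\ve[f^\ve]\le2E(u)+C$.

\medskip\noindent$\bullet$ \textit{Dilation.} Let $u^t=u(t\,\cdot)$ with $t>1$ close to $1$. Then $D\subset tD\subset\O$, and $W(u)=0$ in $\O\setminus D$. Hence
\[
\ve^2E(u^t)=t^{-3}\int_DW(u)+\frac{\alpha t^{-3}}{2(2\pi)^3}\int M(\ve t\xi)|\hat u|^2\ud\xi .
\]
Lemma \ref{squares} gives $3M-\xi\cdot\nabla M\ge M$. So the right derivative of $E(u^t)$ at $t=1$ is at most $-E(u)$.

Put $w=u^t-u$. The function $W+\frac\alpha2|\cdot|^2$ is convex, so in $D$
\[
W(u^t)-W(u)+\tfrac\alpha2|w|^2\ge\nabla W(u):w=\alpha(v-\varrho-u):w .
\]
Expanding the quadratic part of $E$, we get
\[
E(u^t)-E(u)\ge\alpha\int_{D^c}Lu:w-\frac\alpha{\ve^2}\int_D\varrho:w-\frac\alpha{2\ve^2}\int w:g_\ve*w .
\]
Let $t\downarrow1$. Then $\|w\|_2\to0$ and $\|w\|_{H^{-1}}\le C(t-1)$, with $C$ independent of $\ve$. Since $tD^c\subset D^c$, we also have $w/(t-1)\to x\cdot\nabla q_b$ in $L^2(D^c)$. By \eqref{symb}, the last term is bounded by $C_\ve\|w\|_2\|w\|_{H^{-1}}=o(t-1)$. Writing $\int_D=\int_{\RR^3}-\int_{D^c}$, we see that the middle term is bounded by $C(t-1)$. Therefore
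\begin{equation}\label{poh}
E(u)\le-\alpha\int_{D^c}Lu:(x\cdot\nabla q_b)+C .
\end{equation}

\noindent$\bullet$ \textit{The boundary term.} Let $\zeta$ be a fixed cutoff, equal to $1$ near $\p\O$ and supported in a small neighborhood of it. Put
\[
\Xi=\zeta\big((x\cdot\nabla n_b)\otimes n_b-n_b\otimes(x\cdot\nabla n_b)\big)\in C_c^1 .
\]
Then $\zeta\,x\cdot\nabla q_b=\Xi q_b-q_b\Xi$. For small $\ve$, the part of $D^c$ where $\zeta\ne1$ is at a fixed distance from $D$. There $Lu-Lq_b$ is negligible and $|Lq_b|\le C$. In $D$ the matrices $u$ and $v-\varrho$ commute, so $(u-v+\varrho):(\Xi u-u\Xi)=0$. Thus, up to a bounded error, the integral in \eqref{poh} equals
\[
\int_{\RR^3}Lu:(\Xi u-u\Xi)=-\frac1{2\ve^2}\iint g_\ve(x-y)\tr\Big(\big(\Xi(x)-\Xi(y)\big)\big(u(x)u(y)-u(y)u(x)\big)\Big).
\]
The commutator is bounded by $C|u(x)-u(y)|$. By the Cauchy-Schwarz inequality, the expression is at most $C\|\nabla\Xi\|_2E(u)^{1/2}$ in absolute value. So $E(u)\le C+CE(u)^{1/2}$, and the theorem follows.
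\end{proof}

\section{The planar case and examples}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Write $g=\int(\pi\rho^2)^{-1}\mathbf 1_{\{|x'|<\rho\}}\ud\lambda'(\rho)$. The probability measure $\lambda'$ has an exponential moment, and $\int\rho^{-2}\ud\lambda'=\pi\|g\|_\infty$. The kernel
\[
\tilde g(x)=\int(\pi\rho)^{-2}(\rho^2-|x|^2)^{-1/2}\mathbf 1_{\{|x|<\rho\}}\ud\lambda'(\rho),\qquad x\in\RR^3,
\]
satisfies \eqref{kernel} and $\int\tilde g\ud x_3=g$, and it has the same $k_F$. Regard $\mathbf 1_\O Q[f^\ve]$ as a map on $\RR^3$ independent of $x_3$. It satisfies \eqref{local} in $\O\times(0,1)$ for the kernel $\tilde g$, so Section \ref{sec4} applies. The singular measure in \eqref{quantloc} has the form $\nu'\otimes\mathrm dx_3$, and its $1$-density at $x$ is $\nu'(\{x'\})$. Hence $\nu'$-a.e.\ point is an atom whose mass is a positive multiple of $4\pi k_F$. By \eqref{bound} there are finitely many such atoms.
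\end{proof}

\subsection{Symmetric local minimizers}
Fix a group of transformations $u\mapsto Ru(R'\cdot)R^T$, with $(R',R)\in O(d)\times O(3)$, that preserve $\O$ and $Q[h_{n_b}]|_\O$. A \emph{competitor} is an invariant map with $|u|\le1$ that equals $Q[h_{n_b}]$ in $\O^\delta$ and vanishes outside $\O$. Competitors form a compact metrizable space in the weak-$*$ topology. On it, the functional
\[
I(u)=\int_{\O_\delta}\psi(u)-\frac\alpha2\int u:g_\ve*u
\]
is lower semicontinuous.

A local minimizer with $I(u)<\infty$ solves \eqref{EL}, and so defines a critical point. Indeed, replace $u$ by $F(v)$ in $\O_\delta$ to get a competitor $u'$. By convexity
\[
I(u+t(u'-u))-I(u)\le t\int_{\O_\delta}\big(\psi(u')-\psi(u)-\alpha v:(u'-u)\big)+Ct^2,
\]
and the integrand is negative wherever $u'\ne u$.

The rescaled energy of the entropy-minimizing density with $Q$-tensor $u$ equals $\ve^{-2}I(u)$, up to a constant and an error $O(\ve^{-2}e^{-c\delta/\ve})$. We use the standard $\Gamma$-convergence facts for it \cite{LW,T}. Sequences of locally bounded energy are compact in $L^2_{loc}$, because $M\simeq\min(|\xi|^2,1)$, and their limits $u$ take values in $\CN$ on $\O$. On each open set the lower limit of the energies is at least $\frac{\alpha\mu}{4d}\int|\nabla u|^2$, because $\ve^{-1}[u_\ve]_z\rightharpoonup z\cdot\nabla u$. For a fixed $u\in H^1(\RR^d)$ with values in $\CN$ on $\O$, the total energy is at most $\frac{\alpha\mu}{4d}\int|\nabla u|^2$.

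These facts give the Kohn-Sternberg principle \cite{KS} in the following form. Let $\delta$ be fixed or satisfy \eqref{layer}. Consider the invariant maps in $H^1(\O;\CN)$ with the prescribed values on $\O^\delta$, respectively on $\p\O$. Let $u_0$ be a strict weak-$*$ local minimizer of the Dirichlet integral in this class, and an $H^1(\O)$-limit of $\CN$-valued competitors. \emph{Then there are critical points that converge to $u_0$ together with their energy measures.} To see this, minimize $I$ over a small closed ball around $u_0$. Every limit point of the minimizers has Dirichlet integral at most that of $u_0$, and so equals $u_0$. The minimizers are therefore eventually interior, and their total energies converge. The local lower bound then gives convergence of the measures.

\begin{proof}[Proof of Theorem \ref{thm4}(ii)]
Take $R'\in O(3)$ and $R\in\{\II,\operatorname{diag}(1,1,-1)\}$. The maps in the limit class have directors $(\cos\phi(|x|),\sin\phi(|x|),0)$ with $\phi(2)=0$ and $\phi(1)\in\pi\mathbb Z$. Under an energy bound, weak convergence of such maps is uniform, so $\phi(1)$ is eventually constant. By strict convexity, $\phi_l(r)=l\pi(2/r-1)$ is a strict local minimizer for each integer $l$. Reparametrizing in $r$ gives the required competitors.

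Apply the principle above, and let $l=l(\ve)\to\infty$ slowly. We obtain critical points with $Q[f^\ve]\rightharpoonup s\operatorname{diag}(\frac16,\frac16,-\frac13)\notin\CN$.
\end{proof}

\subsection{Equivariant bubbles}
Fix an integer $k\ge1$. From now on the group is generated by the rotations of $x'$ by an angle $\vartheta$, coupled with the rotations about $e_3$ by $k\vartheta$, and by the simultaneous reflection of $x_2$ and $m_2$.

Let $B$ be $\RR^2$ or a disc centered at $0$, and let $u:B\to\CN$ be invariant with finite Dirichlet integral. Along the positive $x_1$-axis, $u$ is continuous, and its director is either always orthogonal to $e_2$ or always $\pm e_2$. The second case has infinite energy. So in polar coordinates $(r,\vartheta)$ the director is $(\sin\phi\cos k\vartheta,\sin\phi\sin k\vartheta,\cos\phi)$ with $\phi=\phi(r)$, and
\[
\CD(u):=\frac1{16\pi s^2}\int_B|\nabla u|^2=\frac14\int\Big(\phi'^2+\frac{k^2}{r^2}\sin^2\phi\Big)r\ud r\ge\frac k2\int|\phi'\sin\phi|\ud r .
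\]
In particular $\phi$ has a limit in $\pi\mathbb Z$ at $0$, and also at $\infty$ if $B=\RR^2$. For $\ell>0$ let $q_\ell$ be the map with $\phi_\ell=2\arctan((r/\ell)^k)$, and let $n_\ell$ be its director. On $\RR^2$ we have $\CD(q_\ell)=k$.

\begin{Lemma}\label{rigid}
Let $u_i:B\to\CN$ be invariant, with $u_i\overset*\rightharpoonup q_\ell$ and $\CD(u_i)\le\CD(q_\ell)$. If $B$ is a disc, assume that $u_i=q_\ell$ on $\p B$. Then for large $i$ we have $u_i=q_{\ell_i}$ for some $\ell_i>0$, and $\ell_i=\ell$ in the case of a disc.
\end{Lemma}

\begin{proof}
After adding multiples of $\pi$, the angles $\phi^i$ converge to $\phi_\ell$ locally uniformly for $r>0$. If $\phi^i(0)\neq0$ along a subsequence, the lower bound above, used near $r=0$, gives $\liminf\CD(u_i)\ge\CD(q_\ell)+k$, which is impossible. The same argument applies at $\infty$. So $\phi^i$ and $\phi_\ell$ have the same end values for large $i$. Since $r\phi_\ell'=k\sin\phi_\ell$, it follows that
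\[
\CD(u_i)-\CD(q_\ell)=\frac14\int\Big((\phi^i)'-\frac kr\sin\phi^i\Big)^2r\ud r .
\]
Hence $r(\phi^i)'=k\sin\phi^i$, and we solve this equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(i)]
Let $\rho(x)=\dist(x,\p\O)$ and $n_b(x)=n_1(x'/\rho(x))$ in $\O$. Then $|\nabla n_b|\le C/(|x'|+\rho)\in L^2(\O)$, so $n_b$ has a compactly supported $H^1$ extension.

Fix $\delta$, and let $u^\delta=q_\delta(x')$ in the cylinder $\O_\delta$ and $u^\delta=Q[h_{n_b}]$ in $\O^\delta$. This map lies in $H^1(\O)$. We claim that it is a strict local minimizer. Suppose that $u_i\overset*\rightharpoonup u^\delta$ in the limit class, with no larger Dirichlet integral. The curves $x_3\mapsto u_i(\cdot,x_3)$ are equicontinuous in $L^2$, so the cross sections converge uniformly in $x_3$. By Lemma \ref{rigid}, for large $i$ almost every cross section in $\O_\delta$ either equals $q_\delta$ or has larger energy. Hence $u_i=u^\delta$.

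Thus $u^\delta$ is a limit of critical points, with convergence of the energy measures. As $\delta\to0$, the Dirichlet integrals of $u^\delta$ stay bounded, and $\frac{\alpha\mu}{12}|\nabla u^\delta|^2\ud x$ tends to $4\pi k_Fk$ times the length measure on the axis. A diagonal choice of $\delta(\ve)$ completes the proof.
\end{proof}

\subsection{A bubble of molecular size}
Let $B=\RR^2$, let $\sigma$ be the uniform probability measure on the unit circle, and put
\[
\CG(u)=\frac1{8\pi s^2}\iint|u(x+z)-u(x)|^2\ud\sigma(z)\ud x .
\]

\begin{Lemma}\label{well}
If $k$ is large, there are $\ell_1<\ell_2<\ell_3$ with $\CG(q_{\ell_2})<\min(\CG(q_{\ell_1}),\CG(q_{\ell_3}))\le k$.
\end{Lemma}

\begin{proof}
Let $w=q_1-Q[h_{e_3}]$, so that $|w|\le C\sin\phi_1=C\operatorname{sech}(k\log r)$. By Plancherel's theorem, $\CG(q_\ell)<k$ for all $\ell$, and $\CG(q_\ell)\to k$ as $\ell\to\infty$. So it suffices to find $\ell_1$ and $\ell_2$. By equivariance,
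\[
4\pi s^2\CG(q_{1/t})=\frac{\mathcal C(0)-\mathcal C(t)}{t^2},\qquad\mathcal C(t)=\int w(x+\tfrac t2e_1):w(x-\tfrac t2e_1)\ud x .
\]
We have $\mathcal C(0)=O(k^{-1})$. One of the points $x\pm\frac t2e_1$ has squared norm at least $t^2/4+|x|^2$. Hence $\mathcal C(t_1)=O(e^{-ck^{1/4}})$ for $t_1=2+k^{-3/4}$. For the same reason, the region $|x|\ge\frac12$ contributes $O(e^{-ck})$ to $\mathcal C(2)$.

For $|x|<\frac12$ put $x=(a/k,b/\sqrt k)$, and let $(r_\pm,\vartheta_\pm)$ be the polar coordinates of $x\pm e_1$. The integrand of $\mathcal C(2)$ is bounded by $Ce^{-c(|a|+b^2)}$. With $\phi_\pm=\phi_1(r_\pm)$ and $\beta=k(\vartheta_+-\vartheta_-)$, it equals
\[
\frac{s^2}2\Big((3+\cos2\beta)\sin^2\phi_+\sin^2\phi_-+\sin2\phi_+\sin2\phi_-\cos\beta\Big).
\]
As $k\to\infty$ we have $k\log r_\pm\to b^2/2\pm a$ and $\beta=2\sqrt k\,b-k\pi+o(1)$, locally uniformly. By dominated convergence and the Riemann-Lebesgue lemma,
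\[
k^{3/2}\mathcal C(2)\to\frac{3s^2}2\iint\operatorname{sech}^2\Big(\frac{b^2}2+a\Big)\operatorname{sech}^2\Big(\frac{b^2}2-a\Big)\ud a\ud b>0 .
\]
Thus $\CG(q_{1/t_1})-\CG(q_{1/2})\ge ck^{-3/2}-Ck^{-7/4}>0$. We take $\ell_1=1/t_1$ and $\ell_2=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
\noindent$\bullet$ \textit{A trapping region.} Fix $k$ and $\ell_1,\ell_2,\ell_3$ as in Lemma \ref{well}, and put $\CG_0=\CG(q_{\ell_2})<k$. Let $\mathscr K=\{q_\ell:\ell_1\le\ell\le\ell_3\}$. Let $\mathscr V$ be the closed $r_0$-neighborhood of $\mathscr K$ among invariant maps with $|u|\le1$, for a metric of the weak-$*$ topology. For $r_0$ small and $N$ large:
\begin{itemize}
\item[(a)] every $\CN$-valued $u\in\mathscr V$ with $\CD(u)\le k$ is some $q_\ell$;
\item[(b)] every $q_\ell\in\mathscr V\setminus\mathscr K$ has $\CG(q_\ell)>\CG_0$;
\item[(c)] every $u\in\mathscr V$ has $\CD(u|_{B_N})>k-\frac12$.
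\end{itemize}
Here (a) follows from Lemma \ref{rigid} and the compactness of $\mathscr K$, and (c) from lower semicontinuity. For (b) we use Lemma \ref{well} and the fact that $q_\ell$ tends weakly to a constant as $\ell\to0$ or $\infty$.

For small $\kappa>0$, every $\CN$-valued $u\in\mathscr V$ at distance $r_0$ from $\mathscr K$ satisfies
\begin{equation}\label{trap}
\CD(u)+\kappa\CG(u)>k+\kappa\CG_0 .
\end{equation}
Indeed, by (a), a counterexample has $\CG\le\CG_0$ and $\CD\le k+\kappa\CG_0$. A limit of counterexamples as $\kappa\to0$ would contradict (a) and (b). Fix such a $\kappa$, with $(k-\frac12)/(1+\kappa)>k-\frac34$.

\medskip\noindent$\bullet$ \textit{The kernel.} Let $\gamma_\rho$ be the radial Gaussian probability density with second moment $\rho^2$, and put
\[
g=(1-\kappa\rho^2)\gamma_\rho+\kappa\rho^2\,\gamma_\rho*\sigma .
\]
For small $\rho$ we have $0\le\hat g\le\hat\gamma_\rho$, so \eqref{LWg} holds. Also $\mu=(1+\kappa)\rho^2$ and $4\pi k_F=2\pi\alpha s^2\mu$.

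Identify a competitor with $y\mapsto u(\ve y)$, extended by $Q[h_{e_3}]$ for $|y|\ge(1-\delta)/\ve$. Up to a constant and an error that vanishes as $\ve\to0$, the functional $\ve^{-2}I/(4\pi k_F)$ equals
\[
\CF_\rho(u)=\frac1{4\pi k_F}\int_{\RR^2}\Big(W(u)+\frac\alpha4\int g(z)|u(y+z)-u(y)|^2\ud z\Big)\ud y .
\]
Let $u_{\rho,\ve}$ minimize $I$ among the competitors in $\mathscr V$.

Take any $\rho_i\to0$ and any $\ve_i$ sufficiently small depending on $\rho_i$, and write $u_i=u_{\rho_i,\ve_i}$. We apply the $\Gamma$-convergence facts to the Gaussian part of $g$, with $\rho$ in the role of $\ve$. For the other part we use $\gamma_\rho*\sigma\rightharpoonup\sigma$. Comparison with $q_{\ell_2}$, with its angle cut off to $\pi$ far away, gives
\[
\limsup\CF_{\rho_i}(u_i)\le\frac{k+\kappa\CG_0}{1+\kappa}=:k-2c_2<k .
\]
Every limit point $u\in\mathscr V$ is $\CN$-valued and satisfies $\CD(u)+\kappa\CG(u)\le k+\kappa\CG_0$. By \eqref{trap}, $u_i$ is eventually interior to $\mathscr V$. By (c), the part of $\CF_{\rho_i}(u_i)$ that comes from $B_N$ eventually exceeds $k-\frac34$.

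Hence we can fix $\rho$ so small that, for all small $\ve$, the map $u_{\rho,\ve}$ is interior to $\mathscr V$, has $\CF_\rho\le k-c_2$, and has at least $k-\frac34$ of this energy in $B_N$. It defines a critical point $f^\ve$ that satisfies \eqref{bound}. Moreover, for each $r<1$,
\[
k-\frac34-o(1)\le\frac1{4\pi k_F}\int_{B_{N\ve}}e_\ve[f^\ve]\le\frac1{4\pi k_F}\int_{B_r}e_\ve[f^\ve]\le k-c_2+o(1).
\]
So every limit measure has an atom at $0$ whose mass lies strictly between $4\pi k_F(k-1)$ and $4\pi k_Fk$.
\end{proof}

\end{document}
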